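\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathsf{e}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oep}{o_\eps}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The One-Third Coarsening Law and the Optimal Time Step Size for a Convex Splitting Scheme for the Cahn-Hilliard Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the time steps of Eyre's convex splitting scheme for the Cahn-Hilliard equation can grow if the scheme is to reproduce the $t^{1/3}$ coarsening law. In two dimensions, at any fixed small volume fraction and with steps of size $t^{1/3}$, we construct well-mixed solutions that stay close to a self-similar Lifshitz-Slyozov-Wagner solution until their length scale is comparable to the size of the domain. The error bound is independent of the final time, of the domain size, and of the number of topological changes. Conversely, in any dimension, every well-mixed solution whose energy density decays like $t^{-1/3}$ up to time $T$ uses at least $cT^{2/3}$ steps, so faster growth of the steps is impossible. For the second-order scheme of Diegel, Wang, and Wise we obtain the lower bound $cT^{4/9}$.
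\end{abstract}

\section{Introduction}

Let $\Omega=(\mathbb{R}/L\mathbb{Z})^d$, and let $\avg{\cdot}$ denote the mean over $\Omega$. We measure lengths in units of the interface width, so that $L$ is large, and consider the energy per unit volume \cite{cahn58}
\[
E(\phi)=\avg{e(\phi)},\qquad e(\phi):=\tfrac12|\nabla\phi|^2+W(\phi),\qquad W(\phi):=\tfrac14(\phi^2-1)^2 .
\]
The Cahn-Hilliard equation
\begin{equation}
\partial_t\phi=\Delta\mu,\qquad \mu=\phi^3-\phi-\Delta\phi
\label{eq:CH}
\end{equation}
conserves $m=\avg{\phi}$ and dissipates $E$. A fine mixture of the phases $\phi=\pm1$ is expected to coarsen, with length scale $t^{1/3}$ and $E\sim t^{-1/3}$, until $t\sim L^3$. For dilute mixtures this is the prediction of Lifshitz, Slyozov, and Wagner (LSW) \cite{ls61,wagner61}. Kohn and Otto \cite{kohn02} prove that, in a time-averaged sense, coarsening is never faster. The reverse inequality cannot hold for all solutions, because there are finely mixed equilibria.

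These long time scales are a main reason for using convex splitting schemes \cite{elliott93,eyre98}, which are uniquely solvable and energy stable for every step size. Diegel, Wang, and Wise \cite{dww16} give this motivation for their second-order mixed finite element scheme, for which they prove optimal error estimates. Their constants come from Gronwall's inequality and give no information on the coarsening time scale. Estimates that are polynomial in the inverse interface width, as in Feng and Prohl \cite{feng04}, use a spectral bound that is tied to smooth interfaces. Coarsening, however, proceeds through an unbounded number of topological changes. These results therefore do not say whether a convex splitting scheme can reproduce the coarsening law, or how large its steps may then be.

Vollmayr-Lee and Rutenberg \cite{vollmayr03} and Cheng and Rutenberg \cite{cheng05} study unconditionally stable schemes with growing steps, and steps of size $t^{2/3}$ are advocated in \cite{cheng05}. On the other hand, Xu, Li, Wu, and Bousquet \cite{xu19} observe that convex splitting is the implicit Euler method for an equation with an artificial viscosity. The resulting delay is studied by formal asymptotics in \cite{cheng21}, and rigorously for the Allen-Cahn equation in \cite{dondl25}.

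Niethammer and Otto \cite{niethammer01} derive the planar LSW model, with screening, from a sharp interface model. Their result concerns the limit of vanishing volume fraction on bounded intervals of rescaled time. Eichenberg \cite{eichenberg18} constructs solutions of a one-dimensional lattice model that coarsen at the optimal rate forever, by solving that model backward in time.

In this paper we answer both questions for Eyre's scheme. We prove that in the plane, at any fixed small volume fraction and with steps $\tau_n\sim t_n^{1/3}$, there are well-mixed initial data for which
\[
(1-\upsilon)\,C_\theta\, t_n^{-1/3}\le E(\phi^n)\le(1+\upsilon)\,C_\theta\, t_n^{-1/3}\qquad\text{whenever } t_0\le t_n\le cL^3 .
\]
Here $C_\theta$ is the constant predicted by a self-similar LSW solution, $\upsilon$ is small, and $t_0$ and $c$ can be chosen uniformly in $L$. The droplets themselves follow the LSW solution too (Theorem~\ref{thm:main}). Such a run reaches time $T$ in $O(T^{2/3})$ steps. We also prove that no well-mixed solution can exhibit the law in fewer steps, up to a constant factor (Theorem~\ref{thm:steps}). In particular, steps of size $t^{2/3}$ cannot reproduce it asymptotically. To our knowledge, no two-sided coarsening law on an unbounded range of scales was known for a discretization of \eqref{eq:CH}. The initial data are specially chosen, and Remark~\ref{rem:scope} lists what the theorem does not cover.

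The construction rests on two observations. First, the artificial viscosity of steps of size $t^{1/3}$ is too weak to affect the LSW law, but strong enough to localize the energy law. This controls each droplet separately, uniformly in $L$. Second, droplet radii are stable backward in time, as in \cite{eichenberg18}, but long-wave errors are not. We cancel those by small shifts of the extinction times, which Wiener's Tauberian theorem provides, and we find the initial data by Brouwer's theorem.

Section~\ref{sec:scheme} contains the scheme, its energy law, and the lower bound on the number of steps. Section~\ref{sec:static} describes phase fields with small dissipation. The initial data are constructed in Section~\ref{sec:data}, and the error estimates are proved in Section~\ref{sec:error}.

\section{A Convex Splitting Scheme with Growing Time Steps}
\label{sec:scheme}

\subsection{Definition of the Scheme}

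Let $1\le t_0<t_1<\cdots$ and $\tau_n:=t_n-t_{n-1}$. Given $\phi^{n-1}$, Eyre's scheme determines $\phi^n$ and $\mu^n$ from
\begin{equation}
v^n:=\phi^n-\phi^{n-1}=\tau_n\Delta\mu^n,\qquad \mu^n=(\phi^n)^3-\phi^{n-1}-\Delta\phi^n .
\label{eq:scheme}
\end{equation}
This is the Euler-Lagrange equation of a strictly convex functional. The solution is unique and depends continuously in $H^1\cap L^4$ on $\phi^{n-1}$ and on $\tau_n\ge0$. For $d=2$ it is smooth if $\phi^{n-1}$ is. With $f:=W'$, the second equation reads
\begin{equation}
-\Delta\phi^n+f(\phi^n)=\mu^n-v^n .
\label{eq:viscous}
\end{equation}
We identify functions on $\Omega$ with periodic functions on $\mathbb{R}^d$, and we write $\norm{v}{}^2:=\avg{v^2}$ and $\norm{v}{-1}:=\norm{\nabla\Delta^{-1}v}{}$. Throughout, $\eta_\rho$ is a nonnegative radial mollifier supported in the ball $B_\rho$.

\subsection{Local Energy Stability}

The next inequality is a discrete counterpart of the one used for forced Allen-Cahn equations, for example in \cite{mugnai11}.

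\begin{lem}
\label{lem:energy}
Let $w>0$ be smooth, with $w$, $|\nabla w|^2/w$, and $\Delta w$ integrable. Then, for any $\tau_n>0$,
\begin{equation}
\int w\Big(e(\phi^n)-e(\phi^{n-1})+\tfrac14(v^n)^2+\tau_n|\nabla\mu^n|^2\Big)\le\frac{\tau_n}2\int(\mu^n)^2\Delta w+\int\frac{|\nabla w|^2}{w}|\nabla\phi^n|^2 .
\label{eq:local-energy}
\end{equation}
The same holds on $\Omega$ with $w=1$.
\end{lem}

\begin{proof}
Since $W''\ge-1$, we have $e(\phi^n)-e(\phi^{n-1})\le f(\phi^n)v^n+\frac12(v^n)^2+\nabla\phi^n\cdot\nabla v^n$. By \eqref{eq:viscous}, the integral of the right side against $w$ equals
\[
\int w\mu^nv^n-\frac12\int w(v^n)^2-\int v^n\nabla w\cdot\nabla\phi^n .
\]
Insert $v^n=\tau_n\Delta\mu^n$ in the first term, and apply Young's inequality to the last.
\end{proof}

\subsection{A Lower Bound on the Number of Steps}

Put $D^1\phi^n:=v^n$ and $D^2\phi^n:=v^n-v^{n-1}$. For $p\in\{1,2\}$ we consider any sequence $\phi^n\in H^1(\Omega)$, $n\ge1-p$, of constant mean, for which there are numbers $F_n\ge E(\phi^n)$ and $c_0>0$ with
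\begin{equation}
F_n+c_0\Big(\tau_n^{-1}\norm{v^n}{-1}^2+\norm{D^p\phi^n}{}^2\Big)\le F_{n-1},\qquad n\ge1 .
\label{eq:abstract}
\end{equation}
By Lemma~\ref{lem:energy}, Eyre's scheme satisfies this with $p=1$ and $F_n=E(\phi^n)$. The periodic version of the fully discrete scheme in \cite{dww16} satisfies it with $p=2$, uniformly in the mesh and step sizes. There $F_n$ is the modified energy, and the negative norm is controlled through the $H^1$ stability of the $L^2$ projection \cite[Section 2.2]{dww16}.

\begin{thm}
\label{thm:steps}
Let $|m|<1$ and $B>0$. Suppose that \eqref{eq:abstract} holds, that $\avg{\phi^n}=m$ and $\tau_n\le t_{n-1}$, and that
\[
\norm{\phi^0-m}{-1}\le Bt_0^{1/3},\qquad F_n\le Bt_n^{-1/3}\quad(0\le n\le N).
\]
There is $c=c(B,m,c_0,d)>0$ such that, if $T:=t_N\ge t_0/c$, then $F_N\ge cT^{-1/3}$ and
\[
N\ge cT^{2/3}\quad\text{if }p=1,\qquad N\ge cT^{4/9}\quad\text{if }p=2 .
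\]
\end{thm}

\begin{proof}
The first part of the argument follows \cite{kohn02}. The steps with $t_{k-1}\in[t,2t)$ have total length at most $4t$ and dissipate at most $Bt^{-1/3}$. The Cauchy-Schwarz inequality and a dyadic summation give $\norm{\phi^k-m}{-1}\le Ct_k^{1/3}$.

Let $\Phi(\phi):=\frac12(3\phi-\phi^3)$ for $|\phi|\le1$, and $\Phi(\phi):=\sgn\phi$ otherwise. Then $|\nabla\Phi(\phi)|\le Ce(\phi)$ and $|\phi-\Phi(\phi)|^2+|\phi-\sgn\phi|^2\le CW(\phi)$. The function $g:=\eta_\rho*\Phi(\phi^N)-m$ has $|g|\le2$ and $|\nabla g|\le C/\rho$. Hence
\[
\avg{(\phi^N-m)g}\ge1-m^2-C\big(\rho F_N+F_N^{1/2}\big),\qquad \avg{(\phi^k-m)g}\le Ct_k^{1/3}/\rho .
\]
Taking $k=N$ and $\rho$ a large multiple of $T^{1/3}$ gives $F_N\ge cT^{-1/3}$. Next take $\rho$ a small multiple of $T^{1/3}$, and let $k$ be the last index with $t_k\le\beta T$, where $\beta\le\frac14$ is a small constant. Then $F_k\le CT^{-1/3}$ and $N-k\ge2$. Moreover $\sgn\phi^N\ne\sgn\phi^k$ on a fraction at least $c$ of $\Omega$.

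Let $h:=\lceil(N-k)^{1/(2p)}\rceil$, so that $2\le h\le N-k$, and set
\[
Q(x):=\frac1h\sum_{n=k}^NW(\phi^n(x))+h^{2p-1}\sum_{n=k+1}^N|D^p\phi^n(x)|^2 .
\]
On any block of $h+1$ consecutive indices in $[k,N]$, the sequence $\phi^n(x)$ is within $CQ^{1/2}$ of a polynomial $P(n)$ of degree $p-1$. The mean of $(|P|-1)^2$ over the block is at most $CQ$. Since $P$ is affine and the block has at least three points, $P$ is uniformly close to $1$ or to $-1$ when $Q$ is small. Thus the sign can change only where $Q\ge c$, and
\[
c\le\avg{Q}\le CF_k\big(N^{1-1/(2p)}+h^{2p-1}\big)\le CT^{-1/3}N^{1-1/(2p)} .\qedhere
\]
\end{proof}

\section{Nearly Stationary Phase Fields}
\label{sec:static}

From now on $d=2$. We set $\chi:=(1+\phi)/2$ and $\sigma:=\int_{-1}^1\sqrt{2W}=2\sqrt2/3$. After lengths are rescaled by a factor $\eps$, a step of \eqref{eq:scheme} with $\tau_n\ge1$ gives smooth functions satisfying
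\begin{equation}
-\eps\Delta\phi+\eps^{-1}f(\phi)=M-g,\qquad \eps^2|\Delta M|\le|g| ,
\label{eq:static}
\end{equation}
where $M=\mu^n/\eps$ and $g=v^n/\eps$. Let $\en$ denote both $\frac\eps2|\nabla\phi|^2+\eps^{-1}W(\phi)$ and the measure with this density. For compactly supported vector fields $Y$,
\begin{equation}
\int(\en I-\eps\nabla\phi\otimes\nabla\phi):\nabla Y=2\int\chi\dv(MY)+\int g\nabla\phi\cdot Y .
\label{eq:stress}
\end{equation}
The tensor on the left has trace $2W/\eps$. We use three published results, all in the plane.

\begin{itemize}
\item R\"oger and Sch\"atzle \cite{roeger06}. Let $G:=-\eps\Delta\phi+f(\phi)/\eps$, and suppose that $\int(\en+G^2/\eps)$ stays bounded on an open set as $\eps\to0$. Then, along a subsequence, $\en\to\sigma\|V\|$ for an integral $1$-varifold $V$, and $\sigma\,\delta V(Y)=-\lim\int G\nabla\phi\cdot Y$.
\item Allard \cite{allard72}. An integral $1$-varifold whose curvature is bounded in $L^2$ is a $C^{1,1/2}$ graph of multiplicity one near any point of its support at which the density ratio on a sufficiently small ball is sufficiently close to one. The size and the norm of the graph are controlled uniformly.
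\item Adams \cite{adams71}. If a measure satisfies $\mathsf m(B_s(x))\le As^\alpha$ for all balls and some $\alpha>0$, then locally $\int u^2\,d\mathsf m\le CA\norm{u}{H^1}^2$.
\end{itemize}

\begin{lem}
\label{lem:limit}
Fix $R,K\ge1$. Consider solutions of \eqref{eq:static} in $B_{4R}$ with $\eps\to0$, and let $\lambda$ be the mean of $M$ over $B_R$. Suppose that
\[
\en(B_{4R})\le E_0,\qquad|\lambda|\le K,\qquad\int_{B_{4R}}\big(|\nabla M|^2+g^2/\eps\big)\le\Theta^2\le1 .
\]
Then, along a subsequence, $\lambda$ converges, and in $B_{2R}$ we have $\chi\to1_U$ in $L^1$ and $\en\to\sigma\|V\|$. Here $V$ is integral, $|D1_U|\le\|V\|$, and
\begin{equation}
\sigma\,\delta V(Y)=2\lambda\int_U\dv Y+\int h\cdot Y\,d\|V\|,\qquad\norm{h}{L^2(\|V\|)}\le C(R,E_0)K\Theta .
\label{eq:variation}
\end{equation}
\end{lem}

\begin{proof}
Put $G=M-g$. Since $\norm{M}{L^4}\le CK$, the integral of $G^2$ over any ball of radius $4\eps$ tends to zero. In the variable $x/\eps$, the function $-\Delta\phi+f(\phi)$ is therefore small in $L^2$ on balls of radius $4$. Subtracting the solution of the corresponding Poisson problem and comparing with the Keller-Osserman barrier gives $|\phi|\le C$. Interior estimates then bound $\phi$ in $H^2$ in this variable. It follows that
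\[
\int_{B_\eps}\eps|\nabla\phi|^2\le C\int_{B_{2\eps}}\big(W/\eps+\eps G^2\big).
\]
Indeed, if the integral on the right is a small multiple of $\eps$, then $\phi$ is uniformly close to $\pm1$ on $B_{3\eps/2}$, and we test the equation with a cutoff of $\phi\mp1$. Otherwise we use that the left side is at most $C\eps$.

Sum this inequality over a covering of a ball $B_s(x)$, where $x\in B_{3R}$ and $\eps\le s\le R/10$. Then use \eqref{eq:stress} with $Y(y)=y-x$ on $B_{4s}(x)$, cut off within $B_{5s}(x)$. We obtain
\[
\en(B_s)\le C\int_{B_{4s}}W/\eps+CK^2s\le C\,\en(B_{5s}\setminus B_s)+CK^2s .
\]
Hole filling gives $\en(B_s)\le CK^2s^\alpha$ for some $\alpha\in(0,1)$. For $s\le\eps$ we have $\int_{B_s}W/\eps\le Cs$. By Adams' inequality,
\[
\int_{B_{2R}}(M-\lambda)^2W/\eps\le CK^2\Theta^2 .
\]

Now remove the bulk response by setting $\tilde\phi:=\phi-\eps M/2$. This changes neither the limit of $\chi$ nor that of $\en$. Since $1-f'(\phi)/2=\frac32(1-\phi^2)$,
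\[
-\eps\Delta\tilde\phi+\eps^{-1}f(\tilde\phi)=\tfrac32\lambda(1-\phi^2)+h_\eps,\qquad|h_\eps|\le C\big(|M-\lambda|\sqrt W+|g|+\eps M^2+\eps^2|M|^3\big).
\]
Thus $\limsup\int h_\eps^2/\eps\le CK^2\Theta^2$, and the theorem of R\"oger and Sch\"atzle applies to $\tilde\phi$. The convergence of $\chi$ and the bound on $|D1_U|$ follow from $\sigma|\nabla\Phi(\phi)|/2\le\en$. Finally $\frac32(1-\phi^2)\nabla\tilde\phi\to2D1_U$ in distributions, which gives \eqref{eq:variation}.
\end{proof}

\begin{lem}
\label{lem:rigid}
There is $c_1>0$ such that the following holds whenever $V$ is integral, $|D1_U|\le\|V\|$, and the identity in \eqref{eq:variation} holds with $\|h\|:=\norm{h}{L^2(\|V\|)}\le c_1$.
\begin{enumerate}
\item[(i)] If $\|V\|(B_2)\le J\le\frac12$ and $|\lambda|J\le c_1$, then $V=0$ in $B_{3/2}$.
\item[(ii)] Let $\rho\ge20$, $\|V\|(B_\rho)\le2\pi+c_1$, $|U\cap B_4|\ge\pi-c_1$, and $|U\cap B_\rho|\le4$. Define $a$ by $\pi a=|U\cap B_{\rho-2}|$. Then
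\[
\|V\|(B_{\rho-2})=2\pi\sqrt a+O(\|h\|),\qquad2\lambda/\sigma=a^{-1/2}+O(\|h\|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
At a point $x$ of density at least one, the monotonicity formula gives
\[
2\le J^{-1}\|V\|(B_J(x))+\|\delta V\|(B_J(x))\le1+\sigma^{-1}\big(2|\lambda|J+\|h\|\big).
\]
This proves (i).

For (ii), consider a sequence with $c_1\to0$. There is a circle about the origin, of radius between $10$ and $20$, that misses $\partial U$. By the area bound it lies outside $U$. The isoperimetric inequality then shows that, along a subsequence, $U$ converges to a unit disc and $V$ to its boundary, with multiplicity one. Testing \eqref{eq:variation} with a fixed field bounds $\lambda$, so the curvature is bounded in $L^2$. By Allard's theorem, $V$ is eventually a simple closed curve near this boundary. The rest of $V$ has vanishing mass and is zero in $B_{\rho-2}$ by (i).

Hence, for small $c_1$, $V$ is a simple closed curve of some length $l$ that bounds $U\cap B_{\rho-2}$. The total curvature of this curve, and \eqref{eq:variation} with $Y(y)=y$, give
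\[
2\pi=(2\lambda/\sigma)\,l+O(\|h\|),\qquad l=(2\lambda/\sigma)\,2\pi a+O(\|h\|).
\]
The result follows.
\end{proof}

\section{Construction of the Initial Data}
\label{sec:data}

\subsection{The Self-Similar Solution}

Fix $\kappa>\kappa_*:=(9/2)^{1/3}$. Let $Z$ be the continuous function that vanishes on $[0,\infty)$ and is a positive solution of
\begin{equation}
Z'=\kappa-Z^{-1/2}-\tfrac23Z\qquad\text{on }(-\infty,0).
\label{eq:Z}
\end{equation}
It decreases from $z_*<1$, the smaller zero of the right side, and $Z(-q)\asymp q^{2/3}$ as $q\downarrow0$. With $b:=\frac12Z^{-3/2}$ we have $\inf b>\frac23$ and $Z''=(b-\frac23)Z'$. Put
\[
d\mathsf m(q):=\tfrac23e^{-2q/3}\,dq,\qquad I_k:=\int_0^\infty Z(-q)^k\,d\mathsf m(q).
\]
For a volume fraction $\theta$, define
\[
\ell:=(\pi I_1/\theta)^{1/2},\qquad\Lambda:=\log\ell,\qquad\varrho(t):=\big(\sigma t/(2\Lambda)\big)^{1/3}.
\]
The radii $\mathsf R_i(t)=\varrho(t)Z(\log(t/T_i))^{1/2}$ solve the planar LSW equation
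\[
\Lambda\frac{d}{dt}\mathsf R_i^2=\frac{\sigma\kappa}{2\varrho(t)}-\frac{\sigma}{2\mathsf R_i}
\]
and vanish at time $T_i$. If the droplets with $T_i>t$ have number density $(\ell\varrho(t))^{-2}$, their volume fraction is $\theta$ for all $t$. This is the planar form of the family of self-similar solutions discussed in \cite{niethammer99}. The classical LSW solution corresponds to $\kappa=\kappa_*$.

Two kernels describe the linear response of the total area, to a change of the ambient potential and to a delay of the extinctions, respectively. For $0<q'<q$ let
\[
\Gamma(q,q'):=\frac{Z'(-q)}{Z'(q'-q)}\,b(q'-q),\quad k_0(q'):=\int_{q'}^\infty\Gamma(q,q')\,d\mathsf m(q),\quad k_1(q):=\tfrac23e^{-2q/3}|Z'(-q)| ,
\]
and extend these functions by zero. Since $\inf b>\frac23$, the norms $\norm{\Gamma(q,\cdot)}{L^1}$ are bounded, so $k_0\in L^1$.

\begin{lem}
\label{lem:wiener}
There is $k_2\in C_c^\infty(\mathbb{R})$ with $\norm{k_1*k_2-k_0}{L^1}\le\frac14$.
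\end{lem}

\begin{proof}
On $(0,\infty)$ the function $k_1$ is positive, integrable, and strictly decreasing. Hence $\int k_1>0$, and $\int k_1(q)\sin(\zeta q)\,dq>0$ for $\zeta>0$. The Fourier transform of $k_1$ thus has no real zeros. By Wiener's theorem \cite{wiener32}, $k_1*L^1$ is dense in $L^1$.
\end{proof}

\subsection{Parameters and Droplet Sites}

Fix $\gamma\ge1$, and assume
\begin{equation}
\gamma^{-1}t_{n-1}^{1/3}\le\tau_n\le\gamma\,t_{n-1}^{1/3},\qquad n\ge1 .
\label{eq:steps}
\end{equation}
We take $\theta$ small, and then $t_0$ large depending on $\theta$. Constants $c,C$ depend only on $\kappa$ and $\gamma$. The symbol $\oep$ denotes a quantity that tends to zero as $t_0\to\infty$ at fixed $\theta$, uniformly in everything else. It may be assumed smaller than any given function of $\theta$. The usual symbol $o(\cdot)$ refers to $\theta\to0$. Set
\begin{equation}
r:=\Lambda^{-1/100},\quad j:=r^{3/2},\quad\delta:=r^{11/4},\quad\delta_1:=r^{29/10},\quad\ell_1:=\Lambda^{1/8}\ell,\quad\ell_2:=\Lambda^{1/4}\ell .
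\end{equation}
Droplets will be followed down to the relative radius $r$. The number $j$ is the tolerance for the energy, and $\delta$ is the tolerance for the areas.

Let $\varrho_n:=\varrho(t_n)$, $s_n:=\log(t_n/t_0)$, and $\Delta s_n:=s_n-s_{n-1}\asymp\Lambda^{-2/3}\varrho_n^{-2}$. \emph{At step $n$ we measure lengths in units of $\varrho_n$}, unless stated otherwise. Then \eqref{eq:static} holds with $\eps=1/\varrho_n$. When two steps are compared, a point keeps its position in the original variables.

Let $L=2^k\ell\varrho_0$. Choose $c_\theta>0$ so small that $t\le c_\theta L^3$ implies $\ell_2\varrho(t)\le L$, and let $N$ be the last index with $t_N\le c_\theta L^3$. In the original variables, the \emph{sites} are $x_i:=\ell\varrho_0\,i$ for $i\in(\mathbb{Z}/2^k\mathbb{Z})^2$. If $i_1^{(l)},i_2^{(l)}$ are the binary digits of the coordinates of $i$, put
\[
u_i:=\sum_{l=0}^{k-1}\big(i_1^{(l)}+2i_2^{(l)}\big)4^{-l-1}+\tfrac12\,4^{-k},\qquad S_i:=-\tfrac32\log u_i,\qquad T_i:=t_0e^{S_i}.
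\]
This is an ordering of the type used by Bayer \cite{bayer73}. For $l\le k$, we have $u_i<4^{-l}$ exactly on the sublattice $2^l\mathbb{Z}^2$. Also, every dyadic square of $4^l$ sites has exactly one $u_i$ in each of the $4^l$ equal subintervals of $(0,1)$.

At time $s=s_n$, call a site \emph{active} if $S_i\ge s-1$. Active sites are at mutual distance at least $c\ell$. The sites with $S_i\ge s+1$ contain a square lattice of spacing $\asymp\ell$. If $Q$ is a dyadic square of side $\asymp\ell_1$ and $F$ has bounded variation, then
\begin{equation}
\frac{\ell^2}{|Q|}\sum_{x_i\in Q}F(S_i-s)=\int_{-s}^\infty F\,d\mathsf m+O\big(\Lambda^{-1/4}\norm{F}{BV}\big),
\label{eq:equi}
\end{equation}
where $\norm{F}{BV}$ is the supremum of $|F|$ plus its variation.

\subsection{A Fixed Point Problem}

We place a droplet at each site with $S_i>r^2$, and we call these sites \emph{occupied}. The unknowns are numbers $A_i\in[r^2/2,1]$, one for each occupied site, and a number $\omega_0\in[-\delta,\delta]$. In the original variables, let $\phi^0$ be the profile $\tanh((\varrho_0\sqrt{A_i}-|x-x_i|)/\sqrt2)$ near each occupied site, cut off smoothly to $\pm1$ at distance $\varrho_0^{1/2}$ from the circle. Let $\phi^0=-1$ elsewhere, and put $\theta_A:=\avg{\chi^0}$.

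Run the scheme from $\phi^0$. In the original variables, define $\psi^n$ by $\Delta\psi^0=2(\chi^0-\theta_A)$ and $\psi^n:=\psi^{n-1}+\tau_n\mu^n$. Write $[x]_\delta$ for the projection of $x$ onto $[-\delta,\delta]$. In the rescaled variables, set
\[
\Psi^n:=\frac{\psi^n}{\Lambda\varrho_n^2}-\frac{3\kappa}2,\qquad\bar\Psi^n:=\eta_{\ell_2}*\Psi^n,\qquad\omega^n:=\eta_{\ell_2}*[\Psi^n]_\delta .
\]
We fix the constant in $\psi^0$ by $\max\bar\Psi^0+\min\bar\Psi^0=2\omega_0$. Note that
\begin{equation}
\Delta\Psi^n=\tfrac2\Lambda(\chi^n-\theta_A),\qquad|\omega^n|\le\delta,\qquad|\nabla\omega^n|\le C\delta/\ell_2 .
\label{eq:Psi}
\end{equation}
Let $\zeta$ be a radial cutoff function that equals $1$ on $B_1$ and vanishes outside $B_2$. The \emph{measured areas} are
\[
a_i^n:=\frac1\pi\int\zeta\Big(\frac{y-x_i}\Lambda\Big)\chi^n(y)\,dy .
\]
Extend $a_i$ and $\omega$ as constants on each interval $[s_n,s_{n+1})$, $0\le n\le N$. Write $\omega_i(s):=\omega(x_i,s)$. Define $\hat z_i$ and the residual $\cR_i$ by
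\begin{equation}
\hat z_i'=\kappa-\max(a_i,r^2/2)^{-1/2}-\tfrac23\hat z_i,\qquad\hat z_i(0)=A_i-\omega_i(0),\qquad\cR_i:=a_i-\hat z_i-\omega_i .
\label{eq:zhat}
\end{equation}
For $s\notin[0,s_{N+1})$ set $\omega=\cR_i=0$.

We now shift the extinction times and solve backward. Put
\[
\tilde S_i:=S_i+\int k_2(q)\,\omega_i(S_i+q)\,dq,\qquad Z_i(s):=Z(s-\tilde S_i),\qquad f_i:=\omega_i+[\cR_i]_{2\delta_1},
\]
and define $S_i^*$ by $Z_i(S_i^*)=r^2$. Then $S_i^*=S_i+O(\delta)>0$. Let $z_i$ solve
\begin{equation}
z_i'=\kappa-(z_i+f_i)^{-1/2}-\tfrac23z_i\quad\text{on }[0,S_i^*],\qquad z_i(S_i^*)=r^2,
\label{eq:z}
\end{equation}
and let $\alpha_i:=z_i+f_i$ be the \emph{model area}. An occupied site is \emph{tracked} at time $s$ if $s\le S_i^*$.

\begin{lem}
\label{lem:model}
For all values of the unknowns, $z_i$ exists and $|z_i-Z_i|+|\alpha_i-Z_i|\le C\delta$. Moreover, for $s=s_n$, $Q$ as in \eqref{eq:equi}, and any $x\in Q$,
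\begin{equation}
\Big|\frac{\ell^2}{|Q|}\sum_{x_i\in Q\ \mathrm{tracked}}\alpha_i(s)-I_1-\omega(x,s)\Big|\le\frac\delta4+o(\delta).
\label{eq:mean-area}
\end{equation}
\end{lem}

\begin{proof}
The function $y_i:=Z_i-z_i$ satisfies $\alpha_i=Z_i+f_i-y_i$ and
\[
y_i'=(\tilde b-\tfrac23)y_i-\tilde bf_i,\qquad y_i(S_i^*)=0,\qquad\tilde b:=\frac{Z_i^{-1/2}-\alpha_i^{-1/2}}{\alpha_i-Z_i}.
\]
As long as $|y_i|\le r^{5/2}$, we have $\tilde b=b(s-\tilde S_i)(1+O(r^{1/2}))$. The backward maximum principle then gives $|y_i|\le2\delta\sup\tilde b/(\tilde b-\frac23)\le C\delta$. This proves the first claim.

For \eqref{eq:mean-area}, we average the three terms of $\alpha_i$ separately. By \eqref{eq:Psi}, at all times after $s-C$ we may replace $\omega_i$ by $\bar\omega:=\omega(x,\cdot)$, with an error $O(\delta\Lambda^{-1/8})$. The average of $f_i$ is therefore $\bar\omega(s)+o(\delta)$.

Let $\mathsf s(s'):=\int k_2(q)\bar\omega(s'+q)\,dq$, so that $|\mathsf s|+|\mathsf s'|\le C\delta$. The function $F(q):=Z(-q-\mathsf s(s+q))$ is monotone. The sites with $F>0$ that are not tracked have $|S_i-s|\le r^2$ and $F\le Cr^{4/3}$. They contribute $O(r^{10/3})=o(\delta)$. Since $Z$ is H\"older continuous, \eqref{eq:equi} shows that the average of $Z_i$ is $\int F\,d\mathsf m+o(\delta)$. Since $Z'\in L^1(\mathbb{R})$, continuity of translations in $L^1$ turns this into
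\[
I_1+\int k_1(q)\,\mathsf s(s+q)\,dq+o(\delta)=I_1+\int(k_1*k_2)(q)\,\bar\omega(s+q)\,dq+o(\delta).
\]

Finally, variation of constants gives
\[
y_i(s)=\int\Gamma(q,q')\,\bar\omega(s+q')\,dq'+o(\delta),\qquad q=S_i-s,
\]
uniformly for $q$ in compact subsets of $(0,\infty)$. For the other values of $q$ we have $|y_i|\le C\delta$. The map $q\mapsto\Gamma(q,\cdot)$ is continuous into $L^1$. By \eqref{eq:equi}, the average of $y_i$ is therefore $\int k_0(q')\bar\omega(s+q')\,dq'+o(\delta)$. Lemma~\ref{lem:wiener} completes the proof.
\end{proof}

By the lemma, the map
\[
A_i\mapsto z_i(0)+\omega_i(0),\qquad\omega_0\mapsto[\omega_0+\theta-\theta_A]_\delta
\]
takes a finite-dimensional box into itself. It is continuous, because the finitely many steps of the scheme and the differential equations depend continuously on their data. By Brouwer's theorem it has a fixed point. \emph{From now on, $\phi^0$ is the initial datum given by this fixed point.}

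Suppose that $|\cR_i|\le2\delta_1$ on $[0,s]$, where $s\le S_i^*$. Then $a_i=\hat z_i+f_i$. The functions $\hat z_i$ and $z_i$ thus solve the same Lipschitz equation with the same initial value. Consequently
\begin{equation}
a_i=\alpha_i=Z_i+O(\delta)\qquad\text{on }[0,s].
\label{eq:match}
\end{equation}
It remains to prove that the residuals do stay small.

\section{Error Estimates on the Coarsening Time Scale}
\label{sec:error}

We localize the energy with a regularized and screened Green's function. For a large constant $H$, fixed in Lemma~\ref{lem:dissipation}, let
\[
\xi:=H\Lambda^{1/2}\ell,\qquad w(y):=\frac1{4\Lambda}\log\frac{\xi^4+|y|^4}{1+|y|^4},\qquad w^\circ(y):=\frac1\Lambda\Big(1+\frac{|y|}\xi\Big)^{-4}.
\]
We write $w_x:=w(\cdot-x)$, and similarly $w_x^\circ$. Direct computation gives, with absolute constants,
\begin{equation}
(\Lambda+|y|)|\nabla w|\le Cw,\qquad\Delta w\le C\xi^{-2}w^\circ,\qquad w^\circ\le Cw .
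\label{eq:w1}
\end{equation}
It also gives $\int w\asymp\ell^2$, and
\begin{equation}
w=1+O\Big(\frac{\log\Lambda}\Lambda\Big)\ \text{ on }B_{\Lambda^2},\qquad w\le\frac{C\log\Lambda}\Lambda\ \text{ outside }B_{c\ell}.
\label{eq:w2}
\end{equation}
In particular, $w$ is constant up to a factor $1+O(\Lambda^{-1}\log\Lambda)$ on any disc of radius $3\Lambda$.

Let $i(x)$ be an active site nearest to $x$. For $F\ge0$ supported in $[-1,\infty)$,
\begin{equation}
\sum_{i\ne i(x)}w_x(x_i)F(S_i-s)\le C\int F\,d\mathsf m+Cr^{10}\norm{F}{BV}.
\label{eq:sums}
\end{equation}
Here and below, weighted sums run over all periodic copies of the sites. To prove \eqref{eq:sums}, use \eqref{eq:w2} for the $O(\Lambda^{1/4})$ active sites in the nine squares $Q$ around $x$. On each of the other squares, $w_x$ is comparable to a constant, and \eqref{eq:equi} applies.

Each site receives an energy budget $\beta_i^n$. While the site is tracked, $\beta_i^n:=2\pi\sigma Z_i(s_n)^{1/2}$. Afterwards $\beta_i^n:=(\beta_i^{n-1}-\Delta s_n/r)_+$. Unoccupied sites have budget zero. An untracked site with positive budget is called \emph{dying}. It satisfies $\beta_i\le Cr$ and $|S_i-s_n|\le Cr^2$.

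We define the local excess energy, the dissipation measure, and the local dissipation by
\[
X^n(x):=\int w_x\,d\en-\sum_iw_x(x_i)\beta_i^n,\qquad\di:=\Big(\Lambda|\nabla M|^2+\Lambda^{2/3}\frac{g^2}\eps\Big)dy,\qquad\cD^n(x):=\int w_x\,d\di .
\]
For $\mathsf k\in\{1,2\}$, let $P(n,\mathsf k)$ be the statement that the following bounds hold up to time $s_n$, for all $x$ and all tracked $i$:
\begin{subequations}
\begin{align}
X(x)&\le\mathsf kj,\label{eq:H1}\\
|\cR_i|&\le\mathsf k\delta_1,\label{eq:H2}\\
\textstyle\int_{B_{\Lambda/2}(x_i)}\chi&\ge r^2/\mathsf k,\label{eq:H3}\\
|\bar\Psi|&\le\delta+(\mathsf k-1)r^{10}.\label{eq:H4}
\end{align}
\end{subequations}
By \eqref{eq:sums}, the bound \eqref{eq:H1} implies $\int w_x\,d\en\le C$. We shall prove that $P(n-1,1)$ implies $P(n,2)$, and that $P(n,2)$ in turn implies $P(n,1)$.

\subsection{Structure of the Numerical Solution}

\begin{lem}
\label{lem:one-step}
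$P(n-1,1)$ implies $P(n,2)$. It also implies $\int_{B_1(x)}|\chi^n-\chi^{n-1}|=\oep$ for all $x$.
\end{lem}

\begin{proof}
In this proof we use the original variables, with $w_x$ dilated by $\varrho=\varrho_n$, and constants may depend on $\theta$. For a step of any size $\tau\le\tau_n\le C\varrho$, let
\[
\mathsf Y:=\sup_x\int w_x\big(e(\phi^n)+v^2+\tau|\nabla\mu|^2\big),\qquad\mathsf y:=\mathsf Y/\varrho^2 .
\]
Let $\bar\mu$ be a smooth average of $\mu$ over a square of side $\ell\varrho$. By \eqref{eq:viscous} and the inequality $|f|\le C(W^{1/2}+W^{3/4})$, we have $\bar\mu^2\le C(\mathsf y+\mathsf y^{3/2})$. Since $\ell\ll\xi$, Poincar\'e's inequality on these squares and \eqref{eq:w1} bound the right side of \eqref{eq:local-energy} by
\[
\frac\tau2\int w_x|\nabla\mu|^2+C\varrho\big(\mathsf y+\mathsf y^{3/2}\big).
\]
Hence $\mathsf Y\le C\varrho(1+\mathsf y+\mathsf y^{3/2})$. The quantity $\mathsf Y$ is continuous in $\tau$, and $\mathsf Y\le C\varrho$ at $\tau=0$. Therefore $\mathsf Y\le C\varrho$ for all $\tau\le\tau_n$.

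It follows that the weighted energy increases by at most $C$, so $X^n\le X^{n-1}+\oep$. Also, on discs of radius $\varrho$, the averages of $|v|$ and of $\tau|\mu|/\varrho^2$ are $\oep$. Thus all the other quantities in $P$ change by $\oep$.
\end{proof}

\begin{lem}
\label{lem:structure}
There is a constant $R\ge10$ with the following property. Suppose that \eqref{eq:H1}--\eqref{eq:H3} hold up to time $s_n$ with $\mathsf k=2$. Then at step $n$:
\begin{enumerate}
\item[(a)] For each tracked $i$ there is $c_i\in B_{\Lambda/2}(x_i)$ such that $\int\chi$ and $\int|\chi|$, taken over $B_{4\sqrt{Z_i}}(c_i)$ or over $B_{2\Lambda}(x_i)$, equal $\pi a_i+O(j^2)$. Moreover,
\[
\beta_i-C\delta/r\le\en(B_{R/2}(c_i))\le\en(B_{3\Lambda}(x_i))\le\beta_i+Cj .
\]
\item[(b)] Let $\nu$ be the restriction of $\en$ to the complement of the discs $B_{R/2}(c_i)$. Let $\cZ$ be the union of the discs $\{w_{x_i}\ge r^{1/2}\}$ over the dying sites. Then
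\[
\int w_x\,d\nu\le Cr\quad\text{for all }x,\qquad\int w_x\,d\nu\le Cj\quad\text{for }x\notin\cZ .
\]
\item[(c)] Let $\varpi=w_x$ if $i(x)$ is tracked, or let $\varpi=\min(w_x,\Lambda^{-1/2})$ for any $x$. Let $\cZ'$ be a neighborhood of $\cZ$ of bounded width, and let $\mathcal O$ be the complement of the tracked discs $B_{2\Lambda}(x_i)$. Then
\[
\int_{\cZ'}\varpi\,d\nu\le Cr^{5/2},\qquad\int_{\mathcal O}\varpi|\chi|\le Cr^3 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Every disc $B$ of radius at most $3\Lambda$ has $\en(B)\le C$. Apply the coarea formula to $\Phi(\phi)$, using $\sigma|\nabla\Phi(\phi)|/2\le\en$. This gives a smooth superlevel set $U$ with
\[
\sigma\operatorname{Per}(U;B)\le\en(B)+\oep,\qquad\int_B|\chi-1_U|=\oep .
\]

Take $B=B_{3\Lambda}(x_i)$ with $i$ tracked. Some concentric circle of radius between $2\Lambda$ and $3\Lambda$ misses $\partial U$. It lies outside $U$, because $a_i$ is bounded by \eqref{eq:match}. Let $\mathsf a_1\ge\mathsf a_2\ge\cdots$ be the areas of the components of $U$ inside this circle. Then
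\begin{equation}
2\sigma\sum_l\sqrt{\pi\mathsf a_l}\le\en(B)+\oep,\qquad\sum_l\mathsf a_l\ge\pi a_i-\oep\ge\pi Z_i-C\delta .
\label{eq:iso}
\end{equation}
Thus $\en(B)\ge\beta_i-C\delta/r$. Insert this bound for all the other tracked sites into $X(x_i)\le2j$. By \eqref{eq:sums}, the dying sites contribute $O(r^3)$. We get $\en(B)\le\beta_i+Cj$.

Since $\sum\mathsf a_l\le\sqrt{\mathsf a_1}\sum\sqrt{\mathsf a_l}$, it follows from \eqref{eq:iso} that $\sqrt{\mathsf a_1}\ge\sqrt{\pi Z_i}-Cj$. Hence $\sum_{l\ge2}\sqrt{\mathsf a_l}\le Cj$ and $\sum_{l\ge2}\mathsf a_l\le Cj^2$. By \eqref{eq:H3}, the largest component contains a point $c_i\in B_{\Lambda/2}(x_i)$. Its diameter is at most half its perimeter, and so at most $4\sqrt{Z_i}$. For large $R$ we can repeat the proof of \eqref{eq:iso} in $B_{R/2}(c_i)$. This completes (a).

Inserting (a) into \eqref{eq:H1} and using \eqref{eq:sums}, we find
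\[
\int w_x\,d\nu\le Cj+Cr\,w_x(x_{i(x)})\,1_{\{i(x)\text{ dying}\}},
\]
which gives (b).

Each disc of $\cZ$ has radius at most $C\xi e^{-\Lambda\sqrt r}\ll\ell$. By (b) at its center, its neighborhood has $\nu$-measure at most $Cr^{1/2}$. Since dying sites have $|S_i-s|\le Cr^2$, the first bound in (c) follows from \eqref{eq:sums}.

For the second bound, take discs $B$ of a large fixed radius. By the relative isoperimetric inequality, one phase fills all but a small fraction of each. Overlapping discs have the same majority phase, and near a tracked site this phase is $\chi=0$. Hence $\int_B|\chi|\le C\nu(B)^2+\oep$ for all such discs centered in $\mathcal O$. By (b),
\[
\int_{\mathcal O}\varpi|\chi|\le Cj\int\varpi\,d\nu+Cr\int_{\cZ'}\varpi\,d\nu+\oep .
\]
Finally $\int\varpi\,d\nu\le Cj$. For the first choice of $\varpi$ this is (b). For the second, let $x'$ be a point at distance $c\ell$ from $x$ and from all active sites. If $x\in\cZ$, then $\varpi\le Cw_{x'}+Cr^{10}w_x$ wherever $w_x\ge\Lambda^{-1/4}$. In general, $\varpi$ is bounded by $C$ times the average of $w_y$ over the circle $\{y:w_x(y)=\Lambda^{-1/2}\}$, by Newton's theorem for the logarithm. The part of this circle that lies in $\cZ$ has relative length at most $r$, because the radius of the circle is $\asymp\xi e^{-\sqrt\Lambda}$, which is much larger than $\xi e^{-\Lambda\sqrt r}$. So (b) gives the bound again.
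\end{proof}

\begin{lem}
\label{lem:long-wave}
Under the assumptions of Lemma~\ref{lem:structure},
\begin{equation}
\eta_{\ell_2}*|\Psi-\bar\Psi|\le Cr^3 .
\label{eq:osc}
\end{equation}
Moreover, $\max\bar\Psi\ge\delta$ implies $\theta_A>\theta$, and $\min\bar\Psi\le-\delta$ implies $\theta_A<\theta$.
\end{lem}

\begin{proof}
We have $\theta_A\le C\ell^{-2}$ by construction. The kernel $\log|\cdot|-\eta_{\ell_2}*\log|\cdot|$ is supported in $B_{\ell_2}$ and has $L^1$ norm $C\ell_2^2$. By \eqref{eq:Psi}, the left side of \eqref{eq:osc} is at most $C\Lambda^{-1}\int_{B_{2\ell_2}(x)}|\chi-\theta_A|$. The tracked droplets and $\theta_A$ contribute $O(\Lambda^{-1/2})$. The rest is $O(r^3)$ by Lemma~\ref{lem:structure}(c).

Let $G$ be the kernel of $(1-\frac{\Lambda\ell^2}{2\pi}\Delta)^{-1}$. It is a probability density, and $\ell^2G*\eta_{\ell_2}\le C\min(w,\Lambda^{-1/2})$. By \eqref{eq:Psi},
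\[
\bar\Psi=G*\Big(\bar\Psi-\frac{\ell^2}\pi\big(\eta_{\ell_2}*\chi-\theta_A\big)\Big).
\]
The part of $\chi$ in $\mathcal O$ contributes $O(r^3)$. For the tracked droplets we use Lemma~\ref{lem:structure}(a), \eqref{eq:match}, and \eqref{eq:mean-area}, freezing $\eta_{\ell_2}$ on each square $Q$. Recall that $\ell^2\theta/\pi=I_1$, and note that $\bar\Psi=\eta_{\ell_2}*\bar\Psi+O(r^3)$ by \eqref{eq:osc}. We obtain
\[
\Big|\bar\Psi-G*\eta_{\ell_2}*(\bar\Psi-\omega)-\frac{\ell^2}\pi(\theta_A-\theta)\Big|\le\frac\delta4+o(\delta).
\]
Suppose that $\mathsf M:=\max\bar\Psi\ge\delta$. Then $\Psi-[\Psi]_\delta\le\mathsf M-\delta+|\Psi-\bar\Psi|$, so $\bar\Psi-\omega\le\mathsf M-\delta+Cr^3$. Evaluating the last display at a maximum point gives $\ell^2(\theta_A-\theta)/\pi\ge\delta/2$. The other case is symmetric.
\end{proof}

\begin{lem}
\label{lem:start}
We have $\theta_A=\theta$, and $P(0,1)$ holds.
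\end{lem}

\begin{proof}
At the fixed point, $A_i=Z_i(0)+O(\delta)$ and $\cR_i(0)=a_i^0-A_i=\oep$. The $i$th droplet has energy $2\pi\sigma\sqrt{A_i}+\oep$. So \eqref{eq:H1}--\eqref{eq:H3} hold with $\mathsf k=1$.

If $\theta_A<\theta$, the fixed point equation forces $\omega_0=\delta$. Then $\max\bar\Psi^0\ge\delta$, which contradicts Lemma~\ref{lem:long-wave}. The case $\theta_A>\theta$ is excluded in the same way. With $\theta_A=\theta$, that lemma gives \eqref{eq:H4}.
\end{proof}

\subsection{Control of the Excess Energy}

In this subsection and the next we assume $P(n-1,1)$, and hence $P(n,2)$, for some $n\ge1$. Call a disc \emph{quiet} if its $\di$-measure is at most $\Lambda^{1/3}$. On a quiet disc, Lemma~\ref{lem:limit} applies with $\Theta=\Lambda^{-1/6}\le r^{16}$. We use Section~\ref{sec:static} through the usual argument by contradiction: at fixed $\theta$, an inequality that holds for all limits $\eps\to0$ holds for the scheme up to $\oep$. Let $M_i:=(\eta_\Lambda*M)(x_i)$.

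\begin{lem}
\label{lem:gibbs}
For tracked $i$,
\begin{align}
|M_i|&\le CZ_i^{-1}\big(1+\Lambda^{-1/3}\di(B_{3\Lambda}(x_i))^{1/2}\big),\label{eq:crude}\\
\big|2M_i/\sigma-a_i^{-1/2}\big|&\le Cj^2Z_i^{-3/2}+r^{10}\big(1+\cD(x_i)\big).\label{eq:gibbs}
\end{align}
If $B_{3\Lambda}(x_i)$ is quiet, then $\en(B_R(c_i))\le\beta_i+C\delta/r$.
\end{lem}

\begin{proof}
Let $\lambda$ be the mean of $M$ over $B_R(c_i)$. Then $|M_i-\lambda|^2\le C\log\Lambda\int_{B_{3\Lambda}(x_i)}|\nabla M|^2$. Use \eqref{eq:stress} with $Y=(y-c_i)\zeta((y-c_i)/R)$. By Lemma~\ref{lem:structure}(a), $\int\chi\dv Y\ge Z_i$. The energy and the $L^2$ norm of $\chi$ on the support of $Y$ are bounded. This gives \eqref{eq:crude}, for $\lambda$ as well as for $M_i$.

If the disc is not quiet, \eqref{eq:gibbs} follows from \eqref{eq:crude}. If it is quiet, apply Lemma~\ref{lem:limit} in $B_{4R}(c_i)$ with $K=Cr^{-2}$, which gives $\|h\|\le Cr^{14}$. After lengths are divided by $\sqrt{Z_i}$, the hypotheses of Lemma~\ref{lem:rigid}(ii) follow from Lemma~\ref{lem:structure}(a). Before this division, the enclosed area is $\pi a_i+O(j^2)$. The remaining claims follow.
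\end{proof}

\begin{lem}
\label{lem:dissipation}
If $H$ is a sufficiently large constant, then for all $x$,
\begin{equation}
\Lambda\xi^{-2}\int w_x^\circ M^2\le C\big(1+\cD(x)\big)
\label{eq:meansquare}
\end{equation}
and
\begin{equation}
\frac{X^n(x)-X^{n-1}(x)}{\Delta s_n}+c\,\cD^n(x)\le\begin{cases}Cr^{-2}&\text{if $i(x)$ is tracked,}\\Cr^{-1}&\text{otherwise.}\end{cases}
\label{eq:X}
\end{equation}
Consequently $\sum\Delta s_l\,\cD^l(x)\le Cr^{-2}$, where the sum runs over the $l\le n$ with $s_l$ in any interval of unit length.
\end{lem}

\begin{proof}
Tile the plane by squares $Q_i$ of side $\asymp\ell$, centered at a lattice of sites with $S_i\ge s+1$. These sites are tracked and have $Z_i\ge c$. On each square,
\[
\int_{Q_i}M^2\le C\ell^2\Big(M_i^2+\Lambda\int_{Q_i}|\nabla M|^2\Big).
\]
Multiply by $w_x^\circ(x_i)$, sum, and use \eqref{eq:crude}. With an absolute constant $C_*$,
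\[
\Lambda\xi^{-2}\int w_x^\circ M^2\le C_*H^{-2}\Lambda\int w_x|\nabla M|^2+C+C\Lambda^{-2/3}\cD(x).
\]
This gives \eqref{eq:meansquare}.

Now divide \eqref{eq:local-energy} by $\varrho_n\Delta s_n$. By \eqref{eq:steps}, the dissipation terms become comparable to $\cD(x)$. For large $H$, the term containing $\Delta w$ is absorbed, up to a constant, by \eqref{eq:w1} and the last display. The last term of \eqref{eq:local-energy} becomes at most
\begin{equation}
C\Lambda^{2/3}\int\frac{|\nabla w_x|^2}{w_x}\,d\en\le C\Lambda^{-4/3}.
\label{eq:transport}
\end{equation}
The change of scale from $\varrho_{n-1}$ to $\varrho_n$ contributes $O(1)$, because $|y||\nabla w|\le Cw$.

The budget of a tracked site changes at a rate at most $C/Z_i\le Cr^{-2}$, and that of any other site at a rate at most $1/r$. For the sites $i\ne i(x)$, apply \eqref{eq:sums} with $F(q)=Cr^{-2}$ for $|q|\le Cr^2$ and $F(q)=C(1+q^{-2/3})$ for larger $q$. Their total contribution is $O(1)$. This proves \eqref{eq:X}. The last claim follows by summation, since $|X|\le C$.
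\end{proof}

The next lemma shows that excess energy forces a large dissipation.

\begin{lem}
\label{lem:slope}
Let $J=j$ if $i(x)$ is tracked, and $J=r$ otherwise. Then
\[
X(x)\le CJ^3(\log\Lambda)^3\big(1+\cD(x)\big)+C\delta/r .
\]
\end{lem}

\begin{proof}
Cover the complement of the discs $B_R(c_i)$ by those discs $B_1(y)$, $y\in\mathbb{Z}^2$, that meet it. Then $\en=\nu$ on each $B_4(y)$. The discs $B_4(y)$ and $B_{3\Lambda}(x_i)$ that are not quiet have total weight at most $C\Lambda^{-1/3}\cD(x)$, and each has bounded energy. Their contribution to $X(x)$ is therefore admissible. The quiet tracked sites contribute at most $C\delta/r$, by Lemma~\ref{lem:gibbs}. If $J=j$, the centers $y\in\cZ$ contribute at most $Cr^{5/2}$, by Lemma~\ref{lem:structure}(c).

The remaining centers $y$, and also $y=x$, satisfy
\begin{equation}
\int w_y\,d\nu\le CJ .
\label{eq:potential}
\end{equation}
Let $\lambda_y$ be the mean of $M$ over $B_1(y)$. If $|\lambda_y|\le c/J$, then $\nu(B_1(y))=\oep$ by Lemmas~\ref{lem:limit} and~\ref{lem:rigid}(i). Let $\mathcal B$ be the set of the other centers, and write $\nu_y:=\nu(B_1(y))$. We must bound $\sum_{\mathcal B}w_x(y)\nu_y$.

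Let $\cG$ be a disc of radius at most $C\xi$, and let $M_\cG$ be the mean of $M$ over $\cG$. Let $\nu_\cG$ be the sum of $\nu_y$ over the $y\in\mathcal B$ with $B_1(y)\subset\cG$. We claim that
\begin{equation}
\nu_\cG\le CJ^3\Lambda\int_\cG|\nabla M|^2+CJ^2M_\cG^2\,\nu_\cG .
\label{eq:capacity}
\end{equation}
This is trivial if $|M_\cG|\ge c/(2J)$. Otherwise $|\lambda_y-M_\cG|\ge c/(2J)$ for all these $y$. Let $\tilde\nu$ be the measure obtained by spreading each of these masses $\nu_y$ uniformly over $B_1(y)$. Extend $|M-M_\cG|$ to a function in $H_0^1$ of the doubled disc, and use the Green's function of that disc. By \eqref{eq:potential},
\begin{align*}
\nu_\cG\le CJ\int|M-M_\cG|\,d\tilde\nu&\le CJ\norm{\nabla M}{L^2(\cG)}\Big(\iint\log\frac{C\xi}{|y-y'|}\,d\tilde\nu\,d\tilde\nu\Big)^{1/2}\\
&\le CJ\norm{\nabla M}{L^2(\cG)}(\Lambda J\nu_\cG)^{1/2}.
\end{align*}
This proves \eqref{eq:capacity}.

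Apply \eqref{eq:capacity} first to the discs $\cG_l:=\{w_x\ge2^{-l}\}$ with $1\le2^l\le\Lambda$. By \eqref{eq:potential}, $2^{-l}\nu_{\cG_l}\le CJ$. Hence
\[
2^{-l}\nu_{\cG_l}\le CJ^3\big(\cD(x)+M_{\cG_l}^2\big).
\]
The logarithm of the ratio of two consecutive radii is at most $C\Lambda2^{-l}$, so $|M_{\cG_l}-M_{\cG_{l+1}}|^2\le C\cD(x)$. The last disc has radius $\asymp\xi$, and \eqref{eq:meansquare} bounds its mean. Thus $M_{\cG_l}^2\le C(\log\Lambda)^2(1+\cD(x))$. Summation over $l$ bounds the part of the sum with $|y-x|\le c\xi$.

Cover the rest of the plane, with bounded overlap, by discs $\cG$ of radius $\asymp\xi$ on which $w_x\asymp w_x^\circ$. By \eqref{eq:potential}, $\nu_\cG\le C\Lambda J$. Multiply \eqref{eq:capacity} by the size of $w_x^\circ$ on $\cG$, and sum. By \eqref{eq:meansquare}, the result is at most $CJ^3(1+\cD(x))$.
\end{proof}

\subsection{The Main Estimate}

\begin{lem}
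\label{lem:close}
$P(n,1)$ holds.
\end{lem}

\begin{proof}
The bound \eqref{eq:H4} follows from Lemmas~\ref{lem:long-wave} and~\ref{lem:start}. We prove the other three bounds in turn.

\smallskip\noindent\textbf{Part 1: the excess energy.} Suppose that $X^n(x)>j$. Since $\delta/r\ll j$, Lemma~\ref{lem:slope} gives $\cD^n(x)\ge cjJ^{-3}(\log\Lambda)^{-3}$. This lower bound equals $cr^{-3}(\log\Lambda)^{-3}$ if $i(x)$ is tracked, and $cr^{-3/2}(\log\Lambda)^{-3}$ otherwise. In both cases \eqref{eq:X} gives $X^n(x)\le X^{n-1}(x)\le j$, a contradiction.

\smallskip\noindent\textbf{Part 2: the residuals.} Let $i$ be tracked, and put $\Psi_i:=(\eta_\Lambda*\Psi)(x_i)$. By \eqref{eq:Psi},
\[
\bar\Psi(x_i)-\Psi_i=\int\mathcal K(y-x_i)(\chi-\theta)\,dy,\qquad\mathcal K:=\frac1{\pi\Lambda}(\eta_{\ell_2}-\eta_\Lambda)*\log|\cdot| .
\]
The kernel $\mathcal K$ is supported in $B_{\ell_2}$ and is bounded by $Cw$. On $B_{2\Lambda}$ it equals $\pi^{-1}+O(\Lambda^{-1}\log\Lambda)$. The other tracked droplets and $\theta$ contribute $O(\Lambda^{-1/2}\log\Lambda)$. By Lemma~\ref{lem:structure}, it follows that $\bar\Psi(x_i)-\Psi_i=a_i+O(r^3)$. By \eqref{eq:osc} and \eqref{eq:H4}, $\omega=\bar\Psi+O(r^3)$. Hence, at every step up to $n$ at which $i$ is tracked,
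\begin{equation}
\cR_i=-(\Psi_i+\hat z_i)+O(r^3).
\label{eq:residual}
\end{equation}
In particular, $\Psi_i+\hat z_i=O(r^3)$ at $s=0$.

The definitions of $\psi$ and $\varrho$ give
\[
\frac{\Psi_i^l-\Psi_i^{l-1}}{\Delta s_l}=\frac{2M_i^l}\sigma-\kappa-\frac23\Psi_i^l+O(\Lambda^{-1})+\oep\big(1+|M_i^l|\big).
\]
The term $O(\Lambda^{-1})$ accounts for the dilation of $\eta_\Lambda$. Indeed, the logarithmic potential of the increment of $\eta_\Lambda$ is $O(\Delta s_l)$ and is supported in $B_\Lambda(x_i)$, where $\int|\Delta\Psi|\le C/\Lambda$.

Add \eqref{eq:zhat} to this equation. Then $\Psi_i+\hat z_i$ is damped at the rate $\frac23$ and is forced by the left side of \eqref{eq:gibbs}, up to the errors just displayed. On an interval of unit length, $\int Z_i^{-3/2}\,ds\le C\log(1/r)$ and $\sum\Delta s_l\,\cD^l\le Cr^{-2}$. By \eqref{eq:residual}, $|\cR_i|\le Cr^3\log(1/r)$ at the grid times. Between them $\cR_i$ changes by $\oep$. Thus $|\cR_i|\le\delta_1$.

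\smallskip\noindent\textbf{Part 3: the positions.} Consider the steps in an $s$-interval of unit length. On this interval $\varrho$ changes by a factor at most $e^{1/3}$, and we use a single unit of length. Starting from a step $l$, wait until $c_i$ is first at distance at least $3R$ from $c_i^l$. At that step the distance is at most $CR$, by Lemmas~\ref{lem:one-step} and~\ref{lem:structure}(a). Also, the integral $\int\zeta((y-c_i^l)/R)\chi$ has dropped from at least $r^2$ to at most $Cj^2$. Then restart.

By the first equation in \eqref{eq:scheme}, such an integral changes in one step by at most
\[
C\Lambda\,\Delta s\,\norm{\nabla M}{L^2(B_{3\Lambda}(x_i))}\le C\Delta s\,\big(\Lambda\cD(x_i)\big)^{1/2}.
\]
By Lemma~\ref{lem:dissipation}, these bounds add up to at most $C\Lambda^{1/2}r^{-1}$ over the interval. So there are at most $C\Lambda^{1/2}r^{-3}$ restarts. Since $\varrho$ grows geometrically from one interval to the next, $|c_i^n-x_i|\le C\Lambda^{1/2}r^{-3}\le\Lambda/4$. Lemma~\ref{lem:structure}(a) now gives \eqref{eq:H3} with $\mathsf k=1$.
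\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm:main}
Let $d=2$, $\kappa>(9/2)^{1/3}$, $\gamma\ge1$, and $\upsilon>0$. For every sufficiently small $\theta>0$ there are $t_*,c_\theta>0$ with the following property. Let $t_0\ge t_*$, let the time steps satisfy \eqref{eq:steps}, and let $L=2^k\ell\varrho(t_0)$ for any integer $k$ with $c_\theta L^3\ge t_0$. Then there is a smooth $\phi^0$ with
\[
\avg{\phi^0}=m:=2\theta-1,\qquad\norm{\phi^0-m}{-1}\le\Lambda^{1/2}\varrho(t_0),
\]
such that the solution of \eqref{eq:scheme} satisfies the following for all $n$ with $t_n\le c_\theta L^3$.
\begin{enumerate}
\item[(i)] The energy obeys the one-third law:
\[
\big|t_n^{1/3}E(\phi^n)-C_\theta\big|\le\upsilon\,C_\theta,\qquad C_\theta:=2\sigma\theta\,\frac{I_{1/2}}{I_1}\Big(\frac{2\Lambda}\sigma\Big)^{1/3}.
\]
\item[(ii)] There is a union $U^n$ of disjoint discs, with the LSW radii $\varrho(t_n)Z(\log(t_n/T_i))^{1/2}$ and with centers within $\Lambda\varrho(t_n)$ of the sites $x_i$, such that
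\[
\avg{\big|\tfrac12(1+\phi^n)-1_{U^n}\big|}\le\upsilon\,\theta .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:start}, \ref{lem:one-step}, and~\ref{lem:close}, we have $\theta_A=\theta$, and $P(n,1)$ holds for all $n\le N$. By \eqref{eq:osc} and \eqref{eq:H4}, $\avg{|\Psi^0|}\le2\delta$. Hence
\[
\norm{\phi^0-m}{-1}^2=-\Lambda\varrho_0^2\avg{\Psi^0(\phi^0-m)}\le\Lambda\varrho_0^2 .
\]

Average \eqref{eq:H1} over $x$, and recall that $\int w\asymp\ell^2$. Together with the lower bound in Lemma~\ref{lem:structure}(a), this shows that $\varrho_nE(\phi^n)$ differs from the total budget per unit rescaled area by $O(j\ell^{-2})$. By \eqref{eq:equi}, that budget equals $\ell^{-2}(2\pi\sigma I_{1/2}+o(1))$. Since $\ell^{-2}=\theta/(\pi I_1)$, we obtain (i).

The largest component in the proof of Lemma~\ref{lem:structure} has area $\pi Z_i(1+o(1))$ and perimeter $2\pi\sqrt{Z_i}(1+o(1))$. By the stability of the isoperimetric inequality, it differs from a disc of area $\pi Z(s_n-S_i)$ by a set of measure $o(1)$. At untracked sites, $Z(s_n-S_i)=o(1)$. The remaining mass has mean $O(r^3\ell^{-2})$. This follows from Lemma~\ref{lem:structure}(a), and from Lemma~\ref{lem:structure}(c) averaged over $x$. This proves (ii).
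\end{proof}

\begin{rem}
Every sufficiently large $L$ has the required form for some $t_0\in[t_*,8t_*]$. The ratio of the final to the initial length scale is therefore of order $L$, while $\theta$ and $\upsilon$ stay fixed. These solutions satisfy the hypotheses of Theorem~\ref{thm:steps} with $B$ independent of $L$, and they reach time $T$ in $O(T^{2/3})$ steps. Both lower bounds of that theorem, on the energy and on the number of steps, are thus sharp for Eyre's scheme. Extending the solutions as constants in the other variables gives the same conclusion for every $d\ge2$.
\end{rem}

\begin{rem}
\label{rem:scope}
Theorem~\ref{thm:main} concerns specially chosen dilute data and the scheme without spatial discretization. We do not prove the coarsening law for random data. The lower bound on $\tau_n$ in \eqref{eq:steps} is essential to \eqref{eq:transport}, so the proof does not cover constant steps or the equation \eqref{eq:CH} itself. We also do not know whether the exponent $4/9$ for the second-order scheme is attained.
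\end{rem}

\begin{thebibliography}{99}

\bibitem{adams71}
D.R. Adams.
Traces of potentials arising from translation invariant operators.
{\em Ann. Scuola Norm. Sup. Pisa}, 25:203--217, 1971.

\bibitem{allard72}
W.K. Allard.
On the first variation of a varifold.
{\em Ann. of Math.}, 95:417--491, 1972.

\bibitem{bayer73}
B.E. Bayer.
An optimum method for two-level rendition of continuous-tone pictures.
In {\em IEEE International Conference on Communications}, 1973.

\bibitem{cahn58}
J.W. Cahn and J.E. Hilliard.
Free energy of a nonuniform system. I. Interfacial free energy.
{\em J. Chem. Phys.}, 28:258--267, 1958.

\bibitem{cheng05}
M.~Cheng and A.D. Rutenberg.
Maximally fast coarsening algorithms.
{\em Phys. Rev. E}, 72:055701, 2005.

\bibitem{cheng21}
X.~Cheng, D.~Li, K.~Promislow, and B.~Wetton.
Asymptotic behaviour of time stepping methods for phase field models.
arXiv:1905.02299, 2019.

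\bibitem{dww16}
A.E. Diegel, C.~Wang, and S.M. Wise.
Stability and convergence of a second-order mixed finite element method for the Cahn-Hilliard equation.
{\em IMA J. Numer. Anal.}, 36:1867--1897, 2016.

\bibitem{dondl25}
P.~Dondl, A.~Onwunta, L.~Striet, and S.~Wojtowytsch.
Convex-concave splitting for the Allen-Cahn equation leads to $\varepsilon^2$-slow movement of interfaces.
arXiv:2506.18869, 2025.

\bibitem{eichenberg18}
C.~Eichenberg.
Special solutions to a non-linear coarsening model with local interactions.
arXiv:1803.02210, 2018.

\bibitem{elliott93}
C.M. Elliott and A.M. Stuart.
The global dynamics of discrete semilinear parabolic equations.
{\em SIAM J. Numer. Anal.}, 30:1622--1663, 1993.

\bibitem{eyre98}
D.~Eyre.
Unconditionally gradient stable time marching the Cahn-Hilliard equation.
In {\em Computational and Mathematical Models of Microstructural Evolution}. Materials Research Society, 1998.

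\bibitem{feng04}
X.~Feng and A.~Prohl.
Error analysis of a mixed finite element method for the Cahn-Hilliard equation.
{\em Numer. Math.}, 99:47--84, 2004.

\bibitem{kohn02}
R.V. Kohn and F.~Otto.
Upper bounds on coarsening rates.
{\em Comm. Math. Phys.}, 229:375--395, 2002.

\bibitem{ls61}
I.M. Lifshitz and V.V. Slyozov.
The kinetics of precipitation from supersaturated solid solutions.
{\em J. Phys. Chem. Solids}, 19:35--50, 1961.

\bibitem{mugnai11}
L.~Mugnai and M.~R\"oger.
Convergence of perturbed Allen-Cahn equations to forced mean curvature flow.
{\em Indiana Univ. Math. J.}, 60:41--75, 2011.

\bibitem{niethammer01}
B.~Niethammer and F.~Otto.
Domain coarsening in thin films.
{\em Comm. Pure Appl. Math.}, 54:361--384, 2001.

\bibitem{niethammer99}
B.~Niethammer and R.L. Pego.
Non-self-similar behavior in the LSW theory of Ostwald ripening.
{\em J. Stat. Phys.}, 95:867--902, 1999.

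\bibitem{roeger06}
M.~R\"oger and R.~Sch\"atzle.
On a modified conjecture of De Giorgi.
{\em Math. Z.}, 254:675--714, 2006.

\bibitem{vollmayr03}
B.P. Vollmayr-Lee and A.D. Rutenberg.
Fast and accurate coarsening simulation with an unconditionally stable time step.
{\em Phys. Rev. E}, 68:066703, 2003.

\bibitem{wagner61}
C.~Wagner.
Theorie der Alterung von Niederschl\"agen durch Uml\"osen.
{\em Z. Elektrochem.}, 65:581--591, 1961.

\bibitem{wiener32}
N.~Wiener.
Tauberian theorems.
{\em Ann. of Math.}, 33:1--100, 1932.

\bibitem{xu19}
J.~Xu, Y.~Li, S.~Wu, and A.~Bousquet.
On the stability and accuracy of partially and fully implicit schemes for phase field modeling.
{\em Comput. Methods Appl. Mech. Engrg.}, 345:826--853, 2019.

\end{thebibliography}

\end{document}
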